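\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\tO}{\widetilde{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}

\title{Tight bounds for distributed detection of induced cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Gall and Miyamoto showed that detecting an induced $k$-cycle in an $n$-vertex network takes $n^{2-\Theta(1/k)}$ rounds in the CONGEST model. The exact exponent was known only for $k\le 7$. We determine it for every $k\ge 8$ other than $k=10$. Up to polylogarithmic factors, the randomized round complexity is $n^{2-4/(k-4)}$ if $4$ divides $k$, and $n^{2-4/(k-5)}$ otherwise. In particular, there is a near-linear algorithm for $k=8,9$ and none for $k\ge 11$. Apart from the case $k=10$, this answers a question of Ewaied.
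\end{abstract}

\section{Introduction}

Deciding whether a network contains a given small graph is one of the basic problems of distributed computing. In the CONGEST model, the vertices of a connected $n$-vertex graph $G$ communicate in synchronous rounds, and each edge carries $O(\log n)$ bits per round. A cycle of any fixed length, not necessarily induced, can be detected in $O(n)$ rounds, as proved by Korhonen and Rybicki \cite{KR}. For odd lengths at least $5$, this is optimal up to a logarithmic factor \cite{DKO}. On the other hand, Fischer, Gonen, Kuhn and Oshman \cite{FGKO} found graphs whose detection takes almost $n^2$ rounds. See \cite{Survey} for a survey.

This paper concerns induced cycles, which are much harder to find than ordinary ones. Le Gall and Miyamoto \cite{LM} proved that detecting an induced $C_k$ requires $\Omega(n/\log n)$ rounds for $k\ge4$, and $\Omega(n^{2-1/\lfloor k/8\rfloor}/\log n)$ rounds for $k\ge 8$. The second bound is superlinear from $k=16$ onwards. Recently, Ewaied \cite{Ewaied} matched the first bound up to polylogarithmic factors for $k=5,6,7$, the case $k=4$ being easy. For $k\geq 8$, the best known upper bound is $\tO(n^{2-2/(3k+1)})$, due to Eden, Fiat, Fischer, Kuhn and Oshman \cite{EFFKO}. So for large $k$ the exponent was known to lie roughly between $2-8/k$ and $2-2/(3k)$.

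\subsection{The round complexity of induced cycles}

Ewaied \cite[Section 6]{Ewaied} asked whether there is a near-linear algorithm for $8\le k\le 15$. We close the gap between the upper and lower bounds for all lengths but one. For $k\ge 8$, set
$$
r_k:=\begin{cases}(k-4)/2&\text{if $4$ divides $k$,}\\ (k-5)/2&\text{otherwise.}\end{cases}
$$

\begin{theorem}\label{thm:main}
For every fixed $k\ge 8$ with $k\ne 10$, the randomized round complexity of detecting an induced $C_k$ in the CONGEST model is $\widetilde{\Theta}(n^{2-2/r_k})$.
\end{theorem}

The first few exponents are as follows.
$$
\begin{array}{c|ccccccccc}
k&8&9&10&11&12&13&14&15&16\\ \hline
\text{exponent}&1&1&\text{in }[1,6/5]&4/3&3/2&3/2&14/9&8/5&5/3
\end{array}
$$
The upper bound also holds for $k=10$, where it gives $\tO(n^{6/5})$. We do not prove a matching lower bound, and whether this case has a near-linear algorithm remains open.

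Let us explain where $r_k$ comes from. Consider a cut with $w$ edges. In $O(n)$ rounds, the two sides can exchange the neighbourhoods of the ends of these edges, as in the two-party protocol of \cite[Theorem 13]{LM}. A cycle stays hidden only if each side contains two of its vertices that do not touch the cut. We show that the other $k-4$ vertices can interact across the cut in essentially only $w^{r_k}$ ways. This suggests a cost of $\min\{n^2,w^{r_k}\}/w\le n^{2-2/r_k}$ rounds. To achieve it in a network, we merge information along a shallow hierarchy of cuts. For the lower bound, we build graphs in which all these interactions occur and no unintended induced $k$-cycle appears.

\subsection{Preliminaries}

The vertices of $G=(V,E)$ know $n$, have distinct $O(\log n)$-bit identifiers and private random bits, and may perform unlimited local computation. An algorithm \emph{detects} an induced $C_k$ if, with probability at least $2/3$, some vertex rejects exactly when $G$ contains one. A \emph{word} is a string of $O(\log n)$ bits. By pipelining on a spanning tree, any $N$ words can be broadcast to all vertices in $O(N+n)$ rounds. The notation $\tO$ and $\widetilde\Theta$ hides powers of $\log n$, and all implicit constants may depend on $k$.

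Let $H$ be a multigraph. For $P\subseteq V(H)$, let $\delta(P)$ be the number of edges leaving $P$. We use the standard inequalities
\begin{equation}\label{eq:cuts}
\delta(P)+\delta(Q)\ge\delta(P\cap Q)+\delta(P\cup Q),\qquad
\delta(P)+\delta(Q)\ge\delta(P\setminus Q)+\delta(Q\setminus P).
\end{equation}
Let $\lambda(u,v)$ be the size of a minimum cut separating $u$ from $v$, with $\lambda(u,u)=\infty$. Then $\lambda(u,v)\ge\min\{\lambda(u,t),\lambda(t,v)\}$ for all $t$. For $u\in U\subseteq V(H)$, set
$$\kappa(u,U):=\min\{\delta(P):u\in P\subseteq U\}.$$

We need three known results.
\begin{itemize}
\item \emph{Gomory--Hu trees} (\cite{GH}; see \cite[Section 15.4]{Schrijver} for this form). For every nonempty $V\subseteq V(H)$, there are a tree on $V$ and a partition of $V(H)$ into \emph{bags}, each containing exactly one vertex of $V$, with the following property. For each tree edge $uv$, the union $P$ of the bags on either side of $uv$ satisfies $\delta(P)=\lambda(u,v)$. We call this number the \emph{weight} of $uv$.
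\item \emph{Expander decomposition} (Chang and Saranurak \cite{CS}). In polylogarithmically many rounds and with high probability, a network can find vertex-disjoint subgraphs of conductance at least $1/\mathrm{polylog}\,n$ which together contain at least half of its edges.
\item \emph{Set disjointness} \cite{KS,Razborov}. Two players holding subsets of an $N$-element set must exchange $\Omega(N)$ bits to decide, with probability at least $2/3$, whether the subsets intersect.
\end{itemize}

\section{An algorithm for induced cycles}

This section proves the upper bound in Theorem \ref{thm:main}. Throughout, we fix $k\ge 8$ and write $r=r_k\ge2$.

\begin{theorem}\label{thm:upper}
An induced $C_k$ can be detected in $\tO(n^{2-2/r})$ rounds with high probability.
\end{theorem}

We begin by bounding what one side of a cut has to tell the other. For $S\subseteq V$, let $\partial S$ be the set of all ends, on both sides, of the edges of $G$ leaving $S$. A \emph{fragment} in $S$ is an injective map $\alpha:I\to S$, where $I\subseteq\mathbb{Z}_k$, such that $\alpha(i)\alpha(j)\in E$ if and only if $i-j=\pm1$. A fragment in $S$ and a fragment in $V\setminus S$ \emph{fit} if their domains partition $\mathbb{Z}_k$, their union is a fragment, and the resulting induced cycle has at most $k-4$ vertices in $\partial S$.

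The next lemma gives a representative family in the sense of Monien \cite{Monien}. Its proof uses random separation \cite{CCC}.

\begin{lemma}\label{lem:represent}
Suppose that at most $w$ edges leave $S$, where $w\ge1$. Every family $\cA$ of fragments in $S$ has a subfamily $\cA'$ of size $O(w^r\log(2w))$ such that each fragment in $V\setminus S$ which fits a member of $\cA$ also fits a member of $\cA'$. This subfamily can be computed from $\cA$ and the edges leaving $S$.
\end{lemma}

\begin{proof}
Fix the domains $I,J$ of the two fragments, and the sets $I'\subseteq I$, $J'\subseteq J$ of positions mapped into $\partial S$. There are $O(1)$ choices. We may assume that $|I'|+|J'|\le k-4$ and that all edges of the cycle $\mathbb{Z}_k$ between $I$ and $J$ run between $I'$ and $J'$. Two such fragments fit exactly when their restrictions $a:I'\to\partial S\cap S$ and $b:J'\to\partial S\setminus S$ satisfy
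\begin{equation}\label{eq:fit}
a(i)b(j)\in E\iff i-j=\pm1\qquad\text{for all } i\in I',\ j\in J'.
\end{equation}
A \emph{rectangle} is a Cartesian product of a set of maps $a$ and a set of maps $b$ in which every pair satisfies \eqref{eq:fit}. It suffices to cover the solutions of \eqref{eq:fit} by $O(w^r\log(2w))$ rectangles. We then keep, for each rectangle, one member of $\cA$ with the given $I,I'$ whose restriction lies in the first factor, if there is one.

If $|I'|\le r$ or $|J'|\le r$, then fixing $a$ or $b$, respectively, gives a cover by at most $w^r$ rectangles. By the definition of $r$, the only other possibility is that $k\equiv2\pmod4$ and $|I'|=|J'|=s$, where $s=(k-4)/2$ is odd and $r=s-1/2$.

The cycle edges between $I'$ and $J'$ form disjoint paths, and their number is even. They contain a maximal matching $M$ which does not cover $I'\cup J'$. Indeed, this is clear unless they contain a perfect matching. In that case, since $s$ is odd, one of the paths has at least four vertices. A maximal matching containing the second edge of this path misses its first vertex.

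Let $I''\subseteq I'$ and $J''\subseteq J'$ be the unmatched positions, and let $d=|I''|=|J''|\ge1$. No cycle edge joins $I''$ to $J''$. Fix the images of the edges of $M$, in at most $w^{s-d}$ ways. Call a vertex of $S$ \emph{heavy} if it has more than $\sqrt w$ neighbours outside $S$. There are at most $\sqrt w$ heavy vertices. Fix which positions of $I''$ have heavy images, and fix these images. If all $d$ images are heavy, then $a$ is fixed, so this case needs at most $w^{s-d/2}\le w^r$ rectangles.

Otherwise, we have made $O(w^{s-d+(d-1)/2})$ choices. Let $R$ contain each vertex of $\partial S\setminus S$ independently with probability $p=1/(2\sqrt w)$. For a solution $(a,b)$, the probability that $R$ contains $b(J'')$ and no neighbour of an unfixed value of $a$ is at least
$$p^d(1-p)^{d\sqrt w}\ge(4\sqrt w)^{-d}.$$
There are at most $w^{2s}$ solutions, so some family of $O(w^{d/2}\log(2w))$ sets $R$ serves all of them.

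Each $R$ gives a rectangle. The conditions in \eqref{eq:fit} which involve a fixed value restrict $a$ and $b$ separately. The others follow from requiring that $b(J'')\subseteq R$ and that the unfixed values of $a$ have no neighbour in $R$. Altogether we use $O(w^{s-1/2}\log(2w))$ rectangles, as required.
\end{proof}

Next we choose the cuts to which Lemma \ref{lem:represent} will be applied. Let $H$ be a connected multigraph with $V\subseteq V(H)$, in which every vertex of $V$ has degree at most $n$. The quantities $\delta,\lambda,\kappa$ refer to $H$.

A \emph{part} is a set $P\subseteq V(H)$ with a \emph{leader} $\ell(P)\in P\cap V$ such that $\delta(P)=\kappa(\ell(P),P)$. By Menger's theorem, there are $\delta(P)$ edge-disjoint paths from the leader, each staying in $P$ until its last edge, and ending with the $\delta(P)$ edges leaving $P$. A \emph{system} for $U\subseteq V(H)$ is a family of disjoint parts inside $U$ which covers $U\cap V$. For two systems, write $\cP\to\cP'$ if each $P\in\cP$ is contained in some $P'\in\cP'$ with
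$$\lambda(\ell(P),\ell(P'))\ge\delta(P)/16.$$

\begin{lemma}\label{lem:grow}
Let $u$ be a leader in a system $\cP$ for $U$. There is a set $Q$ with $u\in Q\subseteq U$ and $\delta(Q)=\kappa(u,U)$ such that every $P\in\cP$ is contained in $Q$ or disjoint from it.
\end{lemma}

\begin{proof}
Start with any minimizer $Q$, and consider the parts $P$ in turn. If $\ell(P)\in Q$, then $\delta(P\cap Q)\ge\delta(P)$, so by \eqref{eq:cuts} we may replace $Q$ with $Q\cup P$. Otherwise $u\notin P$ and $\delta(P\setminus Q)\ge\delta(P)$, so we may replace $Q$ with $Q\setminus P$.
\end{proof}

By \emph{growing} $u$ we mean replacing the parts inside this set $Q$ with the single part $Q$, whose leader is $u$.

\begin{lemma}\label{lem:merge}
Let $\cP$ be a system for $U$, and suppose that some $t\in U\cap V$ satisfies $\lambda(\ell(P),t)\ge\delta(P)/4$ for all $P\in\cP$. Then there are systems $\cP\to\cP'\to\cP''$ for $U$ such that $\delta(P)=\kappa(\ell(P),U)$ for all $P\in\cP''$.
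\end{lemma}

\begin{proof}
Let $u^*$ be a leader maximizing $\lambda(u^*,t)$. Then
\begin{equation}\label{eq:star}
\lambda(\ell(P),u^*)\ge\delta(P)/4
\end{equation}
for all $P\in\cP$. Grow $u^*$, and let $Q^*$ be its new part and $\cP'$ the new system. Then $\cP\to\cP'$, and \eqref{eq:star} holds for all $P\in\cP'$. Since $Q^*$ separates $u^*$ from all other leaders of $\cP'$, it follows that $\delta(P)\le4\delta(Q^*)$ for all $P\in\cP'$.

Now go through the other leaders of $\cP'$ in any order, and grow each one that is still a leader. The resulting system $\cP''$ satisfies the required equality. Let $Q\in\cP''$ have leader $u\ne u^*$, and let $P\in\cP'$ be contained in $Q$. We claim that $\delta(P)\le4\delta(Q)$. If $u^*\notin Q$, this follows from \eqref{eq:star}, as $Q$ separates $\ell(P)$ from $u^*$. If $u^*\in Q$, it follows from $\delta(Q)\ge\kappa(u^*,U)=\delta(Q^*)$.

Applying \eqref{eq:star} to the part of $\cP'$ led by $u$, we get $\lambda(u,u^*)\ge\kappa(u,U)/4=\delta(Q)/4\ge\delta(P)/16$. Together with \eqref{eq:star} for $P$, this gives $\lambda(\ell(P),u)\ge\delta(P)/16$. Hence $\cP'\to\cP''$.
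\end{proof}

We apply Lemma \ref{lem:merge} while contracting a Gomory--Hu tree. The heavy-path decomposition \cite{ST} keeps the number of stages small.

\begin{lemma}\label{lem:hierarchy}
There are systems $\cP_0\to\cP_1\to\dots\to\cP_L=\{V(H)\}$ for $V(H)$, with $L=O(\log^2n)$, such that every part of $\cP_0$ contains exactly one vertex of $V$.
\end{lemma}

\begin{proof}
Take a Gomory--Hu tree on $V$ and root it. Its weights $c(e)$ lie between $1$ and $n$. At each vertex with children, call the edge to one child with a largest subtree \emph{heavy}, and call all other edges \emph{light}. The \emph{depth} of an edge is the number of light edges between its lower end and the root, which is at most $\log_2n$.

Starting with the empty forest on $V$, add the tree edges in batches. For $d=\lfloor\log_2n\rfloor,\dots,0$, do the following. First, for $b=\lfloor\log_2n\rfloor,\dots,0$, add as one batch the heavy edges of depth $d$ with weight in $[2^b,2^{b+1})$. Then add as one batch the light edges of depth $d$. A \emph{cluster} is the union of the bags over a component of the current forest.

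Suppose that a batch merges a cluster $U$ into a larger cluster $U'$, and let $t$ be the highest tree vertex in $U'$. We claim that
\begin{equation}\label{eq:cluster}
\lambda(u,t)\ge\kappa(u,U)/4\qquad\text{for all }u\in U\cap V.
\end{equation}
It suffices to show that $\kappa(u,U)\le4c(e)$ for each edge $e$ on the tree path from $u$ to $t$. If all bags below $e$ lie in $U$, then $\kappa(u,U)\le c(e)$. This covers every case for a batch of light edges.

For a batch of heavy edges, $U$ and $U'$ are intervals of a heavy path, together with all subtrees attached below them by light edges. So the remaining case is that $e$ lies on this heavy path, and then $c(e)\ge2^b$. Let $U_e$ be the union of the bags of $U$ below $e$, which contains $u$. At most two tree edges leave $U_e$. The upper one is $e$ or belongs to the current batch. The lower one, if it exists, was not added in an earlier batch, so it has weight less than $2^{b+1}$. Thus $\delta(U_e)\le4c(e)$, proving \eqref{eq:cluster}.

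For each cluster $U$, we maintain a system in which every part satisfies $\delta(P)=\kappa(\ell(P),U)$. Initially the clusters are the bags, and we take one minimizer in each. By \eqref{eq:cluster}, after each batch we can apply Lemma \ref{lem:merge} to all new clusters simultaneously. There are $O(\log^2n)$ batches. At the end $U=V(H)$, so each part has $\delta(P)=0$ and hence equals $V(H)$.
\end{proof}

The vertices cannot afford to learn $G$ in order to compute such a hierarchy. We therefore take for $H$ a model of $G$ with a short description. Apply the expander decomposition $O(\log n)$ times, each time to the components formed by the remaining edges. (Components with at most $\sqrt n$ vertices can be handled in $O(n)$ rounds by collecting them at one vertex.) With high probability, this partitions $E$ into subgraphs $F$ of conductance at least $1/\mathrm{polylog}\,n$, with each vertex in $O(\log n)$ of them.

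Form $H$ by adding a vertex $h_F$ for each $F$, and replacing each edge $uv$ of $F$ with its own path $u,h_F,v$. So $v$ and $h_F$ are joined by $\deg_F(v)$ parallel edges. The subgraphs $F$ can be named by flooding, and $H$ is described by $O(n\log n)$ words. Hence all vertices can learn $H$ in $\tO(n)$ rounds.

The next lemma says that $G$ can simulate routing in $H$. It combines random intermediate destinations \cite{VB}, random walks in expanders \cite{GKS} and random delays \cite{LMR}.

\begin{lemma}\label{lem:route}
Let $n\le\Lambda\le n^{O(1)}$. Suppose that all vertices know a list of paths in $H$ with ends in $V$, which uses each edge at most $\Lambda$ times. Then, with high probability, one word can be sent from the start to the end of every path in $\tO(\Lambda)$ rounds.
\end{lemma}

\begin{proof}
Each path consists of fewer than $n$ \emph{hops} of the form $u,h_F,v$. Fix $F$, and let $\pi(z)=\deg_F(z)/(2|E(F)|)$. A vertex $u$ is an end of at most $\Lambda\deg_F(u)$ hops through $h_F$.

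Call $z$ \emph{large} if $\pi(z)\ge1/(2n)$. The large vertices have total measure at least $1/2$. For $u\in V(F)$ and large $z$, set $\mu(u,z)=\Lambda\deg_F(u)\pi(z)\ge1/2$. Give each hop a random large midpoint, with probabilities proportional to $\pi$. By Chernoff's inequality, there is an outcome in which, for all $u,z$, only $O(\mu(u,z)\log n)$ hops with an end $u$ have midpoint $z$. All vertices compute the same such outcome.

Every $u\in V(F)$ now starts $C\Lambda\deg_F(u)\lceil\log n\rceil$ independent numbered lazy random walks in $F$, where $C$ is a large constant. By the conductance bound, after polylogarithmically many steps each walk is at $z$ with probability at least $\pi(z)/2$. So with high probability, for all $u$ and large $z$, there are at least as many walks from $u$ to $z$ as there are hops with an end $u$ and midpoint $z$. The starting points are distributed in proportion to $\pi$, so with high probability each edge carries $O(\Lambda\log n)$ walks in each step. The vertices record the walks passing through them, and each walk is retraced to tell its origin where it ended. This takes $\tO(\Lambda)$ rounds for all $F$ together.

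Replace each hop $u,h_F,v$ with midpoint $z$ by a recorded walk from $u$ to $z$, followed by the reversal of one from $v$ to $z$. Use the walks in numerical order and at most once. Every word now has a route in $G$ of length $\tO(n)$, and every edge is used at most $\Lambda'=\tO(\Lambda)$ times.

Divide time into phases of $O(\log n)$ rounds. Each word waits for a uniformly random number of phases between $1$ and $\Lambda'$, and then crosses one edge per phase. The expected number of words on a given edge in a given phase is at most $1$. With high probability this number is always $O(\log n)$, so the schedule can be carried out.
\end{proof}

We can now put these lemmas together.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Each vertex sends its neighbourhood to all its neighbours. All vertices learn $H$ and compute the same hierarchy from Lemma \ref{lem:hierarchy}. We may assume that only $\cP_L$ equals $\{V(H)\}$. The \emph{children} of $P\in\cP_i$ are the parts of $\cP_{i-1}$ contained in it, and $P$ is their \emph{parent}. For $i=0,\dots,L$, we perform the following steps for all $P\in\cP_i$ at once. Write $S=P\cap V$ and $w=\delta(P)$.

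\paragraph{Step 1.} Every edge $e$ of $H$ comes from an edge $ab$ of $G$, and the end of $e$ in $V$ knows the neighbourhoods of $a$ and $b$. For each $e$ leaving $P$, this end sends $ab$ and the two neighbourhoods to $\ell(P)$, using the edge-disjoint paths that exist because $P$ is a part. An edge of $H$ has an end in at most two parts, so by Lemma \ref{lem:route} this takes $\tO(n)$ rounds.

Every edge of $G$ leaving $S$ gives its own edge of $H$ leaving $P$. Hence at most $w$ edges leave $S$, and the leader learns all of them, as well as the neighbourhoods of all vertices in $\partial S$.

\paragraph{Step 2.} Call a pair of vertices of $G$ \emph{known} to $P$ if one of the following holds:
\begin{itemize}
\item it meets $\partial S$, or has exactly one vertex in $S$;
\item its vertices lie in two different children of $P$;
\item it was kept by a child of $P$ in Step 3.
\end{itemize}
The leader can tell which known pairs are edges, using Step 1 and the messages from its children. It rejects if there is an induced $C_k$ all of whose pairs are known to $P$.

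\paragraph{Step 3.} Suppose that $i<L$, so $w\geq 1$. Apply Lemma \ref{lem:represent} to the family $\cA$ of fragments in $S$ all of whose pairs are known to $P$. \emph{Keep} every pair in $S$ which meets $\partial S$ or lies in the image of a member of $\cA'$. The number of kept pairs is at most
$$
w|S|+\min\{|S|^2,\tO(w^r)\}=\tO\big(w|S|^{2-2/r}\big),
$$
where we used $\min\{x,y\}\le x^{1-1/r}y^{1/r}$ and $r\ge2$.

Send the kept pairs with their adjacencies, and the edges leaving $S$, to the leader of the parent. If the two leaders differ, pad this message to the length above and split it evenly among $\lceil w/16\rceil$ edge-disjoint paths in $H$. These exist because $\cP_i\to\cP_{i+1}$. Over all parts, an edge of $H$ carries at most
$$\sum_{P\in\cP_i}\tO\big(|P\cap V|^{2-2/r}\big)=\tO(n^{2-2/r})$$
words. By Lemma \ref{lem:route} and $L=O(\log^2n)$, the whole algorithm takes $\tO(n^{2-2/r})$ rounds.

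\medskip
A leader rejects only if it finds an induced $C_k$. Suppose now that $G$ contains one, that all messages are delivered, and that no leader rejects. We show by induction on $i$ that there is an induced $k$-cycle $Z$ such that, for each $P\in\cP_i$, all pairs in $Z\cap P$ are known to $P$. This is trivial for $i=0$, and is a contradiction for $i=L$.

Given such a cycle for $i<L$, consider the parts $P\in\cP_i$ one at a time. At least two vertices of $Z$ lie outside $S\cup\partial S$, since otherwise all pairs of $Z$ are known to $P$. If at most one vertex of $Z$ lies in $S\setminus\partial S$, then all pairs in $Z\cap S$ are kept. Otherwise $Z$ has at most $k-4$ vertices in $\partial S$, and Lemma \ref{lem:represent} lets us replace its fragment in $S$ with a member of $\cA'$. This does not change $Z$ in any other part. At the end, every pair of $Z$ inside a part of $\cP_i$ is kept, which gives the statement for $i+1$.
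\end{proof}

\section{Lower bounds}

For $k=8,9$, the lower bound in Theorem \ref{thm:main} is the bound $\Omega(n/\log n)$ of \cite{LM}. So it remains to prove the following.

\begin{theorem}\label{thm:lower}
For every $k\ge11$, detecting an induced $C_k$ requires $\Omega(n^{2-2/r_k}/\log n)$ rounds.
\end{theorem}

As in \cite{FGKO,LM}, we reduce from set disjointness, and spread the name of an element over several crossings of a small cut. We make suitable pairs of vertex classes complete or empty so that every induced copy must respect the classes. This device also appears in lower bounds for induced removal lemmas \cite{GT}. All our constructions fit the following description.

A \emph{pattern} has a set of variables, whose weights are positive multiples of $1/4$ adding up to $r=r_k$, and a cyclic sequence of $k$ \emph{classes}. Each class is owned by Alice or Bob, and has a \emph{label}, which is a set of variables of total weight at most $r/2$. Alice owns two \emph{special} classes $X,Y$ whose labels partition the variables, and Bob owns two such classes $X',Y'$. There may also be a class $W$ of Alice and a non-consecutive class $W'$ of Bob with the same label, of weight $1/2$. We require two properties:
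\begin{itemize}
\item if two consecutive classes have different owners, the union of their labels has weight at most~$1$;
\item each variable occurs in both labels of such a pair, or in the label of $W$ and $W'$.
\end{itemize}

Let $c$ be the fourth power of an integer. A variable of weight $\rho$ takes values in $\{1,\dots,c^\rho\}$. The vertices of a class are the assignments of values to the variables in its label. Two vertices \emph{conflict} if they give different values to some variable. Each class is a clique, except that classes marked with $\circ$ are independent sets. The other edges are as follows.
\begin{itemize}
\item Vertices in consecutive classes are adjacent if and only if they do not conflict.
\item Vertices in distinct non-consecutive classes are adjacent if and only if they conflict, and their classes either have the same owner or are $W$ and $W'$.
\end{itemize}
An assignment $\tau$ to all variables selects a vertex $\tau(U)$ in each class $U$, and these $k$ vertices induce a cycle.

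Alice and Bob hold sets $\Sigma,\Sigma'$ of such assignments. Alice flips the adjacency of $\tau(X),\tau(Y)$ for each $\tau\notin\Sigma$, and Bob flips the adjacency of $\tau(X'),\tau(Y')$ for each $\tau\notin\Sigma'$. Call the resulting graph $G(\Sigma,\Sigma')$. A cycle is \emph{aligned} if it has one vertex in each class and visits the classes in their cyclic order. The pattern is \emph{good} if every induced $k$-cycle in every $G(\Sigma,\Sigma')$ is aligned.

\begin{lemma}\label{lem:reduction}
The graph $G(\Sigma,\Sigma')$ has an aligned induced cycle if and only if $\Sigma\cap\Sigma'\ne\emptyset$. Consequently, if there is a good pattern with $k$ classes, then Theorem \ref{thm:lower} holds for $k$.
\end{lemma}

\begin{proof}
Every $\tau\in\Sigma\cap\Sigma'$ selects an aligned induced cycle. Conversely, take such a cycle. Its vertices in $X,Y$ define an assignment $\tau$, and those in $X',Y'$ define an assignment $\tau'$. By the two rules for edges, none of Alice's vertices on the cycle conflicts with $\tau(X)$ or $\tau(Y)$. So all of them are selected by $\tau$, and similarly Bob's are selected by $\tau'$. Each variable is shared by two non-conflicting vertices with different owners, so $\tau=\tau'$. Neither special pair was flipped, so $\tau\in\Sigma\cap\Sigma'$.

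The graph is connected, since from any vertex we can reach the clique $X$ through consecutive classes without using an edge between two special classes. (In our patterns, $X'$ and $Y'$ are never consecutive.) It has at most $kc^{r/2}$ vertices. Given $n$, choose $c=\Theta(n^{2/r})$ with $kc^{r/2}\le n$, and attach leaves on Alice's side to obtain exactly $n$ vertices. Only $O(c)$ edges join the two sides, and they do not depend on the inputs. The players can therefore simulate a $T$-round algorithm by exchanging $O(Tc\log n)$ bits. As there are $c^r$ assignments, we get $T=\Omega(c^{r-1}/\log n)=\Omega(n^{2-2/r}/\log n)$.
\end{proof}

To check that a pattern is good, we repeatedly use two observations about an induced cycle $Z$ of length at least $11$.
\begin{enumerate}
\item[(O1)] If $Z$ meets a clique, it does so in one vertex or two adjacent vertices, which we call the \emph{segment} of the clique. Exactly two edges of $Z$ leave a segment. A vertex of $Z$ outside the clique has at most one neighbour in the segment. The segments of two disjoint cliques are joined by at most one subpath of $Z$ which has at most one interior vertex and meets the cliques only at its ends, since otherwise $|Z|\le6$.
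\item[(O2)] Let $U$ be a non-special class which has the same owner as a special class $U^*$ and is not consecutive to it. If two vertices of $U$ differ in a variable of $U^*$, then every vertex of $U^*$ is adjacent to at least one of them.
\end{enumerate}

In what follows, $v_i$ denotes a variable of weight $1$. The class $A_i$ is owned by Alice, the class $B_i$ is owned by Bob, and both have label $\{v_i\}$. To \emph{split} a variable is to replace it with two variables of the same total weight. We first treat the general case.

\begin{lemma}\label{lem:general}
Let $k\ge12$, $k\ne14$ and $k\not\equiv1\pmod4$. There is a pattern with $k$ classes for which every induced cycle of length at least $k$ is aligned.
\end{lemma}

\begin{proof}
For $k=2m+4$ with $m\ge4$ even, take variables $v_1,\dots,v_m$ and the classes
\begin{gather*}
A_1^\circ,X,A_2,\quad B_2^\circ,X',B_3,\quad A_3^\circ,Y,A_4,\quad B_4^\circ,Y',B_5,\\
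A_5,A_6,\quad B_6,B_7,\quad\dots,\quad A_{m-1},A_m,\quad B_m,B_{m+1}.
\end{gather*}
Indices are modulo $m$, and the second line is empty if $m=4$. Put $v_1,v_4$ into the label of $X$, and $v_2,v_3$ into that of $Y$. Put $v_2,v_5$ into the label of $X'$, and $v_3,v_4$ into that of $Y'$. For each pair $A_i,A_{i+1}$ in the second line, give $v_i$ to $X$ and $v_{i+1}$ to $Y$. For each pair $B_i,B_{i+1}$ there, give $v_i$ to $X'$ and $v_{i+1}$ to $Y'$.

For even $m\ge6$, we also use two modifications.
\begin{itemize}
\item For $k=2m+6$, insert $W$ between $A_5,A_6$ and $W'$ between $B_6,B_7$. Their label consists of two new variables of weight $1/4$. Give one to $X$ and $X'$, and the other to $Y$ and $Y'$.
\item For $k=2m+3$, delete $v_m$, and replace $A_m,B_m$ with one class of Alice with empty label. This class is a single vertex $z$. Split $v_{m-1}$ into halves and move one half from $X$ to $Y$. Split $v_1$ into halves and move one half from $Y'$ to $X'$.
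\end{itemize}
The total weights in the three cases are $m$, $m+1/2$ and $m-1$, which equal $r_k$, and the special labels are balanced.

Let $Z$ be an induced cycle of length at least $k$. Call the four triples in the first line \emph{blocks}. Each independent class has neighbours only in the two classes consecutive to it, so by (O1) it contains at most one vertex of $Z$. The other two classes of a block form a clique. Hence $Z$ has at most three vertices in a block, and we call the block \emph{full} if it has three. In a full block, $Z$ has a vertex of the special class with no neighbour on $Z$ outside the block. By (O2), two vertices of $Z$ in a non-special clique class of the same owner, outside this block, then cannot differ in a variable of this special class.

We claim that each player owns at most as many vertices of $Z$ as classes. Each pair $A_i,A_{i+1}$ or $B_i,B_{i+1}$ of consecutive classes is a clique, as is $A_{m-1}\cup\{z\}$. So an excess can arise in only two ways.
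\begin{itemize}
\item The triple $A_5,W,A_6$ contains more than three vertices of $Z$, or the same holds for $B_6,W',B_7$. The middle class is complete to the other two. So $Z$ has exactly two vertices in each outer class and none in the middle. Then neither block of this player is full, and the player owns fewer vertices of $Z$ than classes.
\item We have $k=2m+3$, and $B_1$ contains two vertices of $Z$. Then one of Bob's blocks is not full, which cancels the excess.
\end{itemize}
This proves the claim, and so equality holds for both players.

It follows that Alice's blocks are full, and that each of her classes outside the blocks has exactly one vertex of $Z$. If $z$ exists, it thus lies on $Z$, and the clique $B_1\cup\{z\}$ shows that the second kind of excess does not occur. Hence the same conclusions hold for Bob.

The vertices of $Z$ in $B_2,A_3,B_4$ have neighbours on $Z$ in $A_2,B_3,A_4$, respectively. So $Z$ has one vertex in each class of the first three blocks. It also meets $B_5$. For $m=4$, this is forced by its vertex in $A_1$. For $m\geq 6$, it is forced by its vertex in $A_5$, which has no neighbour on $Z$ in $X\cup Y$.

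Thus $Z$ has one vertex in each class. Its special vertices have both their neighbours in their blocks. Its vertices in $W,W'$, if any, are adjacent to those in the consecutive classes. So every edge of $Z$ joins consecutive classes, and $Z$ is aligned.
\end{proof}

The lengths $11$ and $14$ are too short for these modifications, and need patterns of their own.

\begin{lemma}\label{lem:eleven}
There is a good pattern for $k=11$.
\end{lemma}

\begin{proof}
Take variables $v_1,v_2$ of weight $1$ and $p,q$ of weight $1/2$, and the classes
$$A_1^\circ,\ X,\ Y,\ A_2^\circ,\quad B_2,\ X',\ R^\circ,\quad M,\quad C^\circ,\ Y',\ B_1.$$
Alice owns $M$, with label $\{p,q\}$. Bob owns $R$ and $C$, with labels $\{p\}$ and $\{q\}$. The special labels are
$$X:\{v_2,p\},\qquad Y:\{v_1,q\},\qquad X':\{v_1,p\},\qquad Y':\{v_2,q\}.$$
Reversing the cyclic order is a symmetry of the pattern, exchanging $v_1$ with $v_2$ and $p$ with $q$.

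The sets $K_1=B_1\cup Y'$ and $K_2=B_2\cup X'$ are cliques. The class $A_1$ is complete to $X$, and its other neighbours lie in $Y\cup K_1$. The class $A_2$ is complete to $Y$, and its other neighbours lie in $X\cup K_2$. The neighbours of $R$ lie in $M\cup K_2$, and those of $C$ lie in $M\cup K_1$.

Let $Z$ be an induced $11$-cycle, and let $P=Z\cap(A_1\cup X\cup Y\cup A_2)$. By (O1), $Z$ has at most one vertex in each of $R,C$. It has at most one vertex in $A_1$ if it misses $X$, and in any case at most one edge between $A_1$ and $K_1$.

We claim that $|P|\le5$, and that $|P|\le4$ if $Z$ has an edge between $P$ and $M$. Indeed, $Z$ has at most three vertices in $A_1\cup X$, and if it has three, they form a path $a,x,a'$ with $a,a'\in A_1$. The same holds for $A_2\cup Y$. So if $|P|\ge5$, we may assume that $Z$ contains such a path $a,x,a'$. By (O1), we may further assume that $a$ continues to $K_1$ and $a'$ to some $y\in Y$. Then $Z$ has at most two vertices in $A_2\cup Y$. Hence $|P|=5$, and the fifth vertex is adjacent to $y$. It is not in $Y$, by (O2) applied to $a,a'$. So it lies in $A_2$, and no edge of $Z$ joins $P$ to $M$.

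Suppose that $Z$ meets both $R$ and $C$. Then it passes through $K_2,R,M,C,K_1$ in this order. It has no edge between $K_1$ and $K_2$, as otherwise $|Z|\le8$. So $P$ is a path from $A_1$ to $A_2$, which must meet $X\cup Y$, and the segments of $K_1,K_2$ have two vertices each.

If the segment of $M$ had two vertices, they would differ in both $p$ and $q$. By (O2), one of them would have a third neighbour on $Z$, in $X\cup Y$. Hence this segment is a single vertex and $|P|=4$. Both interior vertices of $P$ lie in $X\cup Y$. Since $A_1$ is complete to $X$ and $A_2$ to $Y$, the path $P$ visits $A_1,X,Y,A_2$ in this order. So $Z$ is aligned.

Now suppose, by symmetry, that $Z$ misses $C$. It meets $M$, as otherwise it also misses $R$ and has at most $9$ vertices. So $Z$ has an edge between $M$ and $P$, and $|P|\le4$. To reach $11$ vertices, we must have $|P|=4$, one vertex in $R$, and two in each of $M,K_1,K_2$. The edges leaving the segment of $K_1$ go to $K_2$ and to some $a\in A_1$. Thus $Z$ passes through $M,R,K_2,K_1,a$ in this order.

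Its two vertices in $M$ differ in $p$. Any vertex of $Z\cap X$ would be adjacent to one of them and to $a$, closing a cycle of length at most $9$. So $Z$ misses $X$. It also misses $A_2$, since a vertex there would need a neighbour in $K_2$. Hence $P\subseteq\{a\}\cup Y$, contradicting $|P|=4$.
\end{proof}

\begin{lemma}\label{lem:fourteen}
There is a good pattern for $k=14$.
\end{lemma}

\begin{proof}
Take variables $v_1,\dots,v_4$, and split $v_4$ into $p$ of weight $1/4$ and $q$ of weight $3/4$. Let $W,W'$ have label $\{u_1,u_2\}$, where $u_1,u_2$ are new variables of weight $1/4$. The classes are
$$A_1^\circ,X,W,A_2,\quad B_2,X',W',B_3,\quad A_3,Y,A_4^\circ,\quad B_4,Y',B_1,$$
and the special labels, each of weight $9/4$, are
$$X:\{v_1,v_3,p\},\quad Y:\{v_2,q,u_1,u_2\},\quad X':\{v_1,p,q,u_1\},\quad Y':\{v_2,v_3,u_2\}.$$
Edges between non-consecutive classes run only from $X$ to $A_3,A_4,Y$, from $Y$ to $W,A_2$, from $X'$ to $B_1,B_4,Y'$, from $Y'$ to $B_2,W',B_3$, and from $W$ to $W'$.

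The sets $K=A_3\cup Y$, $K_2=B_2\cup X'$ and $K_3=W'\cup B_3$ are cliques. Let $J=X\cup W\cup A_2$ and $T=B_4\cup Y'\cup B_1$, and let $Z$ be an induced $14$-cycle. In each of $J,T$, the middle class is complete to the other two. So $Z$ has at most three vertices there if it meets the middle class, and at most four otherwise.

By (O1), $Z$ has at most one vertex in $A_1$. It has at most two in $A_4$, since three would join the cliques $X,K,B_4$ in pairs and give $|Z|\le9$. Hence Alice owns at most $9$ vertices of $Z$. Call an edge of $Z$ a \emph{crossing} if its ends have different owners.

\paragraph{Step 1: Alice owns at least $7$ vertices of $Z$.}
If $|Z\cap T|=4$, then by (O2) every vertex of $Z\cap X'$ has neighbours on $Z$ in both $B_1$ and $B_4$. Moreover, $Z$ meets $X'$, since at most one of its edges joins $B_1$ to $A_1$. So the segment of $K_2$ is a single vertex. In all cases, therefore, $|Z\cap(K_2\cup T)|\le5$, and Bob owns at most $7$ vertices.

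\paragraph{Step 2: there is at most one crossing between $A_i$ and $B_i$ for each $i$, and none between $W$ and $W'$.}
For $i=1$ this follows from $|Z\cap A_1|\le1$, and for $i=2,3$ from (O1). If $Z$ missed $X'\cup Y'$, it would then also miss $B_1$ and $B_2$, and so would have at most $9+4$ vertices. Hence $Z$ meets $X'\cup Y'$. Each vertex there is adjacent to at least one of any two vertices of $B_4$, which rules out two crossings for $i=4$.

Suppose that some $w\in W$ lies on a crossing. As $w$ is adjacent to the rest of $J$, we have $|Z\cap J|\le2$. By Step 1, $Z$ then has one vertex in $A_1$ and two in $A_4$. The vertex in $A_1$ has a neighbour $x\in Z\cap X$. So $Z\cap J=\{x,w\}$, and $x$ has no neighbour on $Z$ in $A_4$. Both vertices in $A_4$ therefore join $K$ to $B_4$, contradicting (O1).

Neither player owns all of $Z$, so there are two or four crossings.

\paragraph{Step 3: there are four crossings.}
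Otherwise, Alice's vertices on $Z$ form a path $\Pi$ with at least $7$ vertices. Its interior avoids $A_1$. It contains at most one vertex of $A_4$, which joins $X$ to $Y$ and which we call the \emph{bridge}. We show that $|\Pi|=7$ and that $\Pi$ has no end in $A_3$.

If $|Z\cap J|=4$, then $\Pi$ begins with two vertices of $A_2$ followed by some $y\in Y$. By (O2), it has no other vertex in $Y$. It cannot contain both a vertex of $A_3$ and a bridge, as both would be adjacent to $y$. Hence $|\Pi|=7$, and its other end lies in $A_1\cup A_4$.

If $|Z\cap J|\le3$, then $\Pi$ has at least two vertices in $A_1\cup A_4$. Suppose that it has an end in $A_3$. Then it has a bridge, and its other end lies in $A_1\cup A_4$. The edges leaving the segment of $K$ are the crossing and the edge to the bridge, so this other end is attached to $X$. This accounts for both edges leaving the segment of $X$, and gives $|\Pi|\le6$, a contradiction. Similarly, if $|\Pi|\ge8$, then $\Pi$ has a bridge and both its ends lie in $A_1\cup A_4$. These three vertices use all four edges leaving the segments of $X$ and $K$. So $|\Pi|\le7$, again a contradiction.

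Thus Bob owns $7$ vertices of $Z$, and no crossing meets $K_3$. By Step 1, $Z$ meets $K_3$, so the two edges leaving its segment go to $X'$ and $Y'$. A vertex of $Y'$ is adjacent to the rest of $T$, which now forces $|Z\cap T|\le2$. Then Bob owns at most $6$ vertices, a contradiction.

\paragraph{Step 4: $Z$ is aligned.}
Let $a_ib_i$, $1\le i\le4$, be the crossings. Each player's vertices form two paths. If $Z$ missed $Y'$, then the segments of $B_1$ and $B_4$ would both continue to the segment of $K_2$, which also has the crossing at $b_2$. So $Z$ meets $Y'$, and one of Bob's paths is $b_4,y',b_1$ with $y'\in Y'$. The other lies in $K_2\cup K_3$, and hence visits $B_2,X',W',B_3$ once each, in this order.

Since $Z$ is a single cycle, Alice's paths do not pair $a_1$ with $a_4$. The path from $a_1$ contains the segment of $X$, the path from $a_3$ contains the segment of $K$, and $a_4$ has a neighbour in one of these segments. So $a_3$ is paired with $a_4$, and $a_1$ with $a_2$. The latter path avoids $Y$, so it meets $W$, and visits $A_1,X,W,A_2$ once each. The former path has the three remaining vertices, and so visits $A_3,Y,A_4$.
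\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
If $k\not\equiv1\pmod4$, combine Lemma \ref{lem:reduction} with Lemma \ref{lem:general}, \ref{lem:eleven} or \ref{lem:fourteen}.

If $k\equiv1\pmod4$, then $r_k=r_{k-1}$. Take the graphs given by Lemma \ref{lem:general} for $k-1$, and subdivide each edge between $B_1$ and $A_1$ once, giving the new vertices to Alice. An aligned induced cycle becomes an induced $k$-cycle.

Conversely, consider an induced $k$-cycle in the new graph. If it contains a vertex of $A_1$, it also contains the new neighbour of that vertex, because the other neighbours form a clique. It has at most one vertex in $A_1$, since two would close a cycle of length at most $8$. Undoing the subdivision therefore gives an induced cycle of length at least $k-1$, which is aligned by Lemma \ref{lem:general}. The cut still has $O(c)$ edges, so the reduction in Lemma \ref{lem:reduction} applies.
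\end{proof}

\end{document}
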